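\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clx}{\mathcal{X}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\dbl}{d_{\mathrm{bl}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Long Time Large Deviations for Controllable Small Noise Diffusions}
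\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider empirical measures of diffusions when the time horizon grows and the noise vanishes at arbitrary relative rates, as well as slow-fast diffusions in the same regime. Budhiraja and Zoubouloglou proved large deviation principles for both models when the fast motion is a nondegenerate gradient diffusion with a stability property of convexity type. We replace convexity, gradient structure and nondegeneracy by controllability and a Lyapunov inequality, and we allow fully coupled coefficients and correlated noises. The results hold at the process level, which gives the joint limit left open by Bertini, Gabrielli and Landim. For Lipschitz coefficients and bounded, uniformly nondegenerate noise, we show that the Lyapunov condition is necessary as well as sufficient. Two examples show that the hypotheses on controllability and on the coupling cannot be omitted.
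\end{abstract}

\section{Introduction}

The theory of Donsker and Varadhan \cite{DV} describes the empirical measure of a fixed ergodic diffusion over a long time interval. That of Freidlin and Wentzell \cite{FW} describes the paths of a small noise diffusion over a fixed interval. This work concerns the two limits taken together. Let
\begin{equation}\label{eq:Z}
dZ^\eps(r)=c(Z^\eps(r))\,dr+s(\eps)\sigma(Z^\eps(r))\,dW(r),\quad Z^\eps(0)=y_0,
\qquad \mu^\eps\doteq\eps\int_0^{1/\eps}\delta_{Z^\eps(r)}\,dr,
\end{equation}
where $Z^\eps$ takes values in $\RR^d$, $W$ is a $k$-dimensional Brownian motion, and $s(\eps)\to0$ at an arbitrary rate. Put $a\doteq\sigma\sigma^T$.

Budhiraja and Zoubouloglou \cite{BZ} showed that $\mu^\eps$ satisfies a large deviation principle (LDP) with speed $(\eps s^2(\eps))^{-1}$ and rate function $\frac12\int|\sigma^T\nabla\phi|^2d\mu$. They assume that $a$ is uniformly nondegenerate, that $c=-a\nabla\phi$, and that for \emph{every} $z$ the point $z$ attracts all solutions of $\dot y=c(y)-c(z)$. For $\sigma=\Id$ this forces $\phi$ to be strictly convex. Multiple wells, limit cycles and Langevin dynamics are thus excluded. Under similar hypotheses they also prove a LDP for a slow-fast system with independent noises, in which the slow diffusion coefficient does not depend on the fast variable and the fast one is the identity.

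Later work extends this to dissipative gradient equations in Hilbert space \cite{BC} and to mean field models with convex potentials \cite{BS}. Dupuis and Rousset \cite{DR} obtain a joint many-particle and long time LDP for elliptic systems on the torus with general drift. For non-gradient equations of the form \eqref{eq:Z}, the closest result is due to Bertini, Gabrielli and Landim \cite{BGL}. They treat the empirical process of a uniformly elliptic diffusion whose drift is a bounded perturbation of a confining gradient. They take the two limits one after the other, in either order, and point out that their method does not give the joint limit. When the time limit is taken first, the problem becomes one of $\Gamma$-convergence of Donsker--Varadhan functionals; see \cite{KS} for recent results.

Our first result, Theorem \ref{thm:1}, gives the joint limit for the empirical measure and for the empirical process. Apart from local Lipschitz continuity, it needs only a Lyapunov inequality and controllability of $\dot y=c(y)+\sigma(y)u$. The rate function for $\mu^\eps$ is the least mean square cost of a control that leaves $\mu$ invariant.

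Our second result, Theorem \ref{thm:2}, is a joint LDP for the slow path and the fast occupation measure of the fully coupled system
\begin{equation}\label{eq:XY}
\begin{aligned}
dX^\eps&=b(X^\eps,Y^\eps)\,dt+s(\eps)\sqrt\eps\,\alpha(X^\eps,Y^\eps)\,dW, & X^\eps(0)&=x_0\in\RR^m,\\
dY^\eps&=\frac1\eps c(X^\eps,Y^\eps)\,dt+\frac{s(\eps)}{\sqrt\eps}\sigma(X^\eps,Y^\eps)\,dW, & Y^\eps(0)&=y_0\in\RR^d.
\end{aligned}
\end{equation}
The same scaling occurs in periodic homogenization as Regime 3 of Dupuis and Spiliopoulos \cite{DS}. They use stationary control problems of the kind found below, and obtain a LDP for the slow path in dimension one or when the relevant coefficients do not depend on the slow variable. Viscosity solution methods for slow variables are developed in \cite{FK,Gh}, and \cite{Pu} treats the joint LDP for $s(\eps)\equiv1$.

Finally, we examine the hypotheses. For Lipschitz coefficients and bounded, uniformly nondegenerate noise, Theorem \ref{thm:3} determines exactly when a LDP holds. In the gradient case the answer is that $\phi$ is bounded below and $|\nabla\phi|\to\infty$. For degenerate noise we do not claim that our conditions are necessary. However, Proposition \ref{prop:ex} shows that the theorems become false if either controllability or the condition on the coupling is deleted.

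\subsection{Proof Strategy.}
All the LDPs are deduced from one process level statement, Theorem \ref{thm:4}. Its upper bound follows the weak convergence method, as in \cite{BZ,DS}. For the lower bound, \cite{BZ} holds the fast process near each atom of a discrete target measure. This requires stability at every point, and it is not optimal for a general drift: the invariant measure on a limit cycle has cost zero, whereas standing still on the cycle does not.

We instead cut the fast time axis into blocks of a large fixed length. On each block the process is required to follow a controlled orbit which is periodic after an initial transfer. Controllability absorbs the error left by the previous block, so no stability is needed. The Freidlin--Wentzell estimate is used only on a single block, and its error is small relative to the cost of that block. Multiplying these estimates by the Markov property therefore imposes no relation between $\eps$ and $s(\eps)$.

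Block decompositions are classical in averaging \cite[Chapter 7]{FW}. The approximation of stationary laws by closed orbits goes back to Ma\~n\'e \cite{Ma} and is used for elliptic noise in \cite{BGL}. We pass from invariant measures to trajectories by the superposition principle \cite{AC}, as is also done in \cite{KS}.

Section \ref{sec:main} states the results and Section \ref{sec:var} collects preliminary estimates. The proofs are in Sections \ref{sec:proc}--\ref{sec:nec}.

\subsection{Notation and Terminology.}
We write $s=s(\eps)\in(0,1)$. Rate functions have compact level sets, every LDP has speed $(\eps s^2)^{-1}$, and $\inf\emptyset=\infty$. A function is \emph{coercive} if it tends to $\infty$ at infinity, and $\clh V$ is the Hessian of $V$. The letter $C$ denotes constants that may change from line to line.

Fix $T\in(0,\infty)$ and let $\clx\doteq\clc([0,T]:\RR^m)$. For a Polish space $S$, $\clp(S)$ is the space of probability measures on $S$, and $\clm(S)$ is the space of measures $\nu(dt\,dy)=\nu_t(dy)\,dt$ on $[0,T]\times S$ with $\nu_t\in\clp(S)$. Both carry the weak topology, metrized by the bounded-Lipschitz distance $\dbl$. The space $\YY\doteq\clc([0,\infty):\RR^d)$ has the metric $\sum_{j\ge1}2^{-j}(1\wedge\sup_{[0,j]}|\gamma-\gamma'|)$ and the shifts $\theta_r\gamma\doteq\gamma(r+\cdot)$. The space $\WW$ of continuous $\RR^k$-valued paths starting at $0$ has the analogous metric and the shifts $\theta_rw\doteq w(r+\cdot)-w(r)$. We set $\int_0^L|\dot w|^2=\infty$ if $w$ is not absolutely continuous on $[0,L]$.

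The system $\dot y=c(y)+\sigma(y)u$ is \emph{controllable} if each point of $\RR^d$ can be steered to each other point in finite time by a square integrable control. This holds whenever $a$ is everywhere invertible. We put
\[
H(x,y,p)\doteq c(x,y)\cdot p+\tfrac12|\sigma^T(x,y)p|^2,
\]
and omit $x$ for the equation \eqref{eq:Z}.

\section{Main Results}\label{sec:main}

\subsection{Empirical Measure and Empirical Process.}

\begin{assumption}\label{ass:1}\leavevmode
\begin{enumerate}
\item $[$Regularity$]$ The maps $c$ and $\sigma$ are locally Lipschitz.
\item $[$Controllability$]$ The system $\dot y=c(y)+\sigma(y)u$ is controllable.
\item $[$Lyapunov Function$]$ There are coercive functions $V\ge0$ of class $\clc^2$ and $h\ge1$ continuous, and constants $K,s_0>0$, such that
\[
H(y,\nabla V(y))+\tfrac{s^2}2\tr(a\clh V)(y)\le K-h(y),\qquad y\in\RR^d,\ 0\le s\le s_0.
\]
\end{enumerate}
\end{assumption}

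We always take $\eps$ so small that $s(\eps)\le s_0$. Solutions then exist for all time (Lemma \ref{lem:mom}). For $\mu\in\clp(\RR^d)$, let $\clu(\mu)$ consist of all $u\in L^2(\mu:\RR^k)$ with $\int(c+\sigma u)\cdot\nabla f\,d\mu=0$ for every $f\in\clc^1_c(\RR^d)$. For $\gamma\in\YY$, let $S(\gamma)\doteq\inf\{\frac12\int_0^1|u|^2:\dot\gamma=c(\gamma)+\sigma(\gamma)u\text{ on }[0,1]\}$.

\begin{theorem}\label{thm:1}
Under Assumption \ref{ass:1} the following hold for every choice of $s(\eps)\to0$.
\begin{enumerate}
\item[(a)] The collection $\{\mu^\eps\}$ satisfies a LDP on $\clp(\RR^d)$ with rate function
\[
I_1(\mu)\doteq\inf_{u\in\clu(\mu)}\frac12\int|u|^2d\mu=\sup_{f\in\clc_c^1}\Big(-\int H(y,\nabla f(y))\,\mu(dy)\Big).
\]
\item[(b)] The empirical processes $\eps\int_0^{1/\eps}\delta_{\theta_rZ^\eps}\,dr$ satisfy a LDP on $\clp(\YY)$. The rate function at $\pi$ is $\int S\,d\pi$ if $\pi$ is shift invariant, and $\infty$ otherwise.
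\item[(c)] If $c=-a\nabla\phi$ for some $\phi\in\clc^1$, then $I_1(\mu)=\frac12\int|\sigma^T\nabla\phi|^2d\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumption 2.1 of \cite{BZ} implies Assumption \ref{ass:1}, with $V$ a small multiple of the function $V_0$ given there. Assumption 2.1 of \cite{BGL} also implies it, with $V$ equal to half of the potential given there. Thus part (b) is the joint limit discussed after Theorem 2.2 of \cite{BGL}. That paper periodizes the path, which changes the empirical law of a window of fixed length by $O(\eps)$ in total variation.

A degenerate example is the Langevin equation $dq=p\,dr$, $dp=-(\nabla U(q)+p)\,dr+s\,dW$, where $U\ge0$ is $\clc^2$ and $\liminf_{|q|\to\infty}q\cdot\nabla U(q)/|q|^2>0$. It is controllable because $q$ can follow any $\clc^2$ curve. The derivative of $U(q)+\frac14|p|^2+\frac14|p+q|^2$ along the drift is $-\frac12(|p|^2+q\cdot\nabla U)$, so a small multiple of this function serves as $V$.
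\end{remark}

\subsection{Fully Coupled Multiscale Systems.}

\begin{assumption}\label{ass:2}\leavevmode
\begin{enumerate}
\item $[$Regularity$]$ The maps $b,\alpha,c,\sigma$ are locally Lipschitz, and $\alpha$ is bounded.
\item $[$Controllability$]$ For each $x$, the system $\dot y=c(x,y)+\sigma(x,y)u$ is controllable.
\item $[$Lyapunov Function$]$ For some $V,h,K,s_0$ of the kind described in Assumption \ref{ass:1}, and all $x$, $y$ and $0\le s\le s_0$,
\[
H(x,y,\nabla V(y))+\tfrac{s^2}2\tr(a(x,y)\clh V(y))\le K(1+|x|^2)-h(y),\qquad |b(x,y)|^2\le K(|x|^2+h(y)).
\]
\item $[$Coupling$]$ At least one of the following holds.
\begin{enumerate}
\item For each $\rho$ there is $K_\rho$ such that, for $|x|,|x'|\le\rho$ and all $y$ and $u$,
\[
|b(x,y)-b(x',y)|+|\alpha(x,y)-\alpha(x',y)|\le K_\rho|x-x'|\,h(y)^{1/2},
\]
and the equation $c(x',y)+\sigma(x',y)u'=c(x,y)+\sigma(x,y)u$ has a solution $u'$ with $|u'-u|\le K_\rho|x-x'|(|u|+h(y)^{1/2})$.
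\item There is a bounded Borel map $\kappa:\RR^{m+d}\to\RR^{k\times m}$ with $\alpha\kappa=\Id$ and $\sigma\kappa=0$.
\end{enumerate}
\end{enumerate}
\end{assumption}

For globally Lipschitz coefficients, 4(a) holds if $\sigma$ is bounded and $a$ is uniformly nondegenerate. It also holds for a Langevin equation whose force depends on $x$. Condition 4(b) holds if the two noises are independent and the slow one is uniformly nondegenerate.

Let $\Lambda^\eps(dt\,dy)\doteq\delta_{Y^\eps(t)}(dy)\,dt$. For $(\xi,\nu)\in\clx\times\clm(\RR^d)$, let $\clu(\xi,\nu)$ consist of all $u\in L^2(\nu:\RR^k)$ such that
\begin{gather}
\int[c(\xi(t),y)+\sigma(\xi(t),y)u(t,y)]\cdot\nabla f(y)\,\nu_t(dy)=0\quad\text{for a.e. }t\text{ and all }f\in\clc_c^1,\label{eq:stat}\\
\xi(t)=x_0+\int_{[0,t]\times\RR^d}[b(\xi(t'),y)+\alpha(\xi(t'),y)u(t',y)]\,\nu(dt'\,dy),\quad t\in[0,T],\label{eq:slow}
\end{gather}
where the integrand in \eqref{eq:slow} is required to be $\nu$-integrable.

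\begin{theorem}\label{thm:2}
Under Assumption \ref{ass:2}, for every choice of $s(\eps)\to0$, the collection $\{(X^\eps,\Lambda^\eps)\}$ satisfies a LDP on $\clx\times\clm(\RR^d)$ with rate function
\[
I_2(\xi,\nu)\doteq\inf_{u\in\clu(\xi,\nu)}\frac12\int|u|^2d\nu.
\]
If in addition $c=-a\nabla_yU$ with $U\in\clc^1$, $\alpha=\alpha(x)$ and $\alpha\sigma^T=0$, then
\begin{equation}\label{eq:grad}
I_2(\xi,\nu)=\frac12\int|\sigma^T\nabla_yU|^2(\xi(t),y)\,\nu(dt\,dy)+\inf_v\frac12\int_0^T|v(t)|^2dt,
\end{equation}
where the infimum is over all $v$ such that \eqref{eq:slow} holds with $u(t,y)=v(t)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:2} contains the multiscale theorem of \cite{BZ}. Indeed, the stability hypothesis there makes $U(x_0,\cdot)$ convex and coercive, and the lower bound hypothesis then gives $|\nabla_yU(x_0,y)|\ge|y|/C-C$. Since $\nabla_yU$ is Lipschitz, part 3 holds with $V=\frac12(U(x_0,\cdot)-\min U(x_0,\cdot))$ and $h$ of quadratic growth. Parts 1, 2 and 4(a) are immediate.

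The proofs of Theorems \ref{thm:1} and \ref{thm:2} allow $y_0$ to depend on $\eps$, provided it stays bounded.
\end{remark}

\subsection{Sharpness of the Assumptions.}
The next theorem covers \eqref{eq:Z} as the case $b=0$, $\alpha=0$, $T=1$.

\begin{theorem}\label{thm:3}
Suppose that $b,\alpha,c,\sigma$ are Lipschitz, that $b,\alpha,\sigma$ are bounded, and that $a\ge c_a\Id$ for some $c_a>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some choice of $s(\eps)\to0$, the measures $T^{-1}\int_0^T\delta_{Y^\eps(t)}dt$ satisfy a LDP with some rate function.
\item[(ii)] There is a nonnegative $V\in\clc^1(\RR^d)$ with $H(x_0,y,\nabla V(y))\to-\infty$ as $|y|\to\infty$.
\item[(iii)] Assumption \ref{ass:2} holds.
\end{enumerate}
If $c(x_0,\cdot)=-a(x_0,\cdot)\nabla\phi$, these hold if and only if $\phi$ is bounded below and $|\nabla\phi|$ is coercive.
\end{theorem}

\begin{proposition}\label{prop:ex}\leavevmode
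\begin{enumerate}
\item[(a)] There are smooth coefficients satisfying parts 1 and 3 of Assumption \ref{ass:1} and H\"ormander's condition, and a choice of $s(\eps)\to0$, for which $\{\mu^\eps\}$ satisfies no LDP.
\item[(b)] There is a system satisfying parts 1--3 of Assumption \ref{ass:2} for which the large deviation lower bound with rate function $I_2$ fails for every choice of $s(\eps)\to0$.
\end{enumerate}
\end{proposition}

\section{A Variational Formula and Preliminary Estimates.}\label{sec:var}

For a progressively measurable control $u$, vanishing after time $T+1$, let $(\bar X,\bar Y)$ start at $(x_0,y_0)$ and solve
\begin{equation}\label{eq:cont}
d\bar X=(b+\alpha u)\,dt+s\sqrt\eps\,\alpha\,dW,\qquad d\bar Y=\frac1\eps(c+\sigma u)\,dt+\frac s{\sqrt\eps}\sigma\,dW,
\end{equation}
with coefficients evaluated at $(\bar X,\bar Y)$. The Bou\'e--Dupuis formula \cite{BoD}, \cite[Theorem 8.3]{BD} states that, for a bounded measurable functional $F$ of the paths on $[0,T+1]$,
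\begin{equation}\label{eq:BD}
-\eps s^2\log E\exp\Big\{-\frac{F(X^\eps,Y^\eps)}{\eps s^2}\Big\}=\inf_uE\Big[F(\bar X,\bar Y)+\frac12\int_0^{T+1}|u|^2dt\Big].
\end{equation}
Given $\delta>0$, there is $M$, depending only on $\delta$ and $\|F\|_\infty$, such that imposing $\int|u|^2\le M$ a.s.\ raises the infimum by at most $\delta$. To see this, switch off a nearly optimal control when its energy reaches $M$.

From here to the end of Section \ref{sec:level2}, Assumption \ref{ass:2} is in force.

\begin{lemma}\label{lem:mom}
If $\int|u|^2\le M$ a.s., the solution of \eqref{eq:cont} does not explode, and
\[
E\sup_{t\le T+1}|\bar X(t)|^2+E\int_0^{T+1}h(\bar Y(t))\,dt\le C,
\]
where $C$ depends on $M$ but not on $u$ or $\eps$.
\end{lemma}

\begin{proof}
Let $\tau$ be the exit time of $(\bar X,\bar Y)$ from a ball. It\^o's formula, the bound $u\cdot\sigma^T\nabla V\le\frac12|u|^2+\frac12|\sigma^T\nabla V|^2$ and the Lyapunov inequality give
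\[
\eps EV(\bar Y(t\wedge\tau))+E\int_0^{t\wedge\tau}h(\bar Y)\le\eps V(y_0)+\frac M2+KE\int_0^{t\wedge\tau}(1+|\bar X|^2).
\]
The bounds on $b$ and $\alpha$ give $E\sup_{[0,t\wedge\tau]}|\bar X|^2\le C+CE\int_0^{t\wedge\tau}(|\bar X|^2+h(\bar Y))$. By Gr\"onwall's lemma, the left sides of both inequalities are bounded on any finite horizon, uniformly in $\eps$ and in the ball. Since $V$ is coercive there is no explosion, and the estimate follows.
\end{proof}

For $w\in\WW$ with $\dot w\in L^2_{\rm loc}$, let $(A,\gamma)=\Phi(x,y,w)$ solve the \emph{frozen system}
\begin{equation}\label{eq:frozen}
\dot A=b(x,\gamma)+\alpha(x,\gamma)\dot w,\qquad\dot\gamma=c(x,\gamma)+\sigma(x,\gamma)\dot w,\qquad(A,\gamma)(0)=(0,y).
\end{equation}
The solution is global, because the Lyapunov inequality with $s=0$ gives
\begin{equation}\label{eq:lyap}
\frac d{dr}V(\gamma)\le K(1+|x|^2)-h(\gamma)+\frac12|\dot w|^2.
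\end{equation}
The \emph{window} of \eqref{eq:cont} at time $t$ is
\[
\tilde A_t(r)\doteq\frac{\bar X(t+\eps r)-\bar X(t)}\eps,\qquad\tilde Y_t(r)\doteq\bar Y(t+\eps r),\qquad w_t(r)\doteq\int_0^ru(t+\eps r')\,dr'.
\]
With $(x,y,w)=(\bar X(t),\bar Y(t),w_t)$ and a rescaled Brownian motion $\tilde W$, it solves
\begin{equation}\label{eq:win}
d\tilde A=b\,dr+\alpha\,(dw+s\,d\tilde W),\qquad d\tilde Y=c\,dr+\sigma\,(dw+s\,d\tilde W),\qquad(\tilde A,\tilde Y)(0)=(0,y),
\end{equation}
where the coefficients are evaluated at $(x+\eps\tilde A,\tilde Y)$. Let
\[
D_{L,M}\doteq\Big\{(x,y,w):|x|+|y|+\int_0^L|\dot w|^2\le M\Big\}.
\]
This set is compact when paths are restricted to $[0,L]$. The next lemma is a form of the standard Freidlin--Wentzell estimates.

\begin{lemma}\label{lem:FW}
Fix $L,M,\delta>0$.
\begin{enumerate}
\item[(a)] The map $\Phi:D_{L,M}\to\clc([0,L]:\RR^{m+d})$ is continuous.
\item[(b)] Let $\eps\to0$ along a sequence. Let the data $(x,y,w)$ in \eqref{eq:win} be nonanticipating, possibly depending on $\eps$, with $|x|+|y|+\int_0^L|\dot w|^2$ tight. Then $\sup_{[0,L]}|(\tilde A,\tilde Y)-\Phi(x,y,w)|\to0$ in probability.
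\item[(c)] For all small $\eps$ and all $(x,y,w)\in D_{L,M}$, the solution of \eqref{eq:win} with data $(x,y,0)$ satisfies
\[
P\Big(\sup_{[0,L]}|(\tilde A,\tilde Y)-\Phi(x,y,w)|<\delta\Big)\ge\exp\Big\{-\frac1{s^2}\Big(\frac12\int_0^L|\dot w|^2+\delta\Big)\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:lyap}, solutions with data in $D_{L,M}$ stay in a ball of some radius $R$. They are therefore equicontinuous. Convergence in $D_{L,M}$ implies weak $L^2$ convergence of $\dot w$, so every limit point solves the limiting equation. That equation has a unique solution.

(b) It suffices to work on the event that the data lie in $D_{L,M}$, for each $M$. Stop $(\tilde A,\tilde Y)$ when it leaves the ball of radius $R+1$. The stopped noise terms tend to zero uniformly in probability, and $\eps\tilde A=O(\eps)$. Gr\"onwall's lemma with weight $C(1+|\dot w|)$ shows that the stopped difference tends to zero. In particular, the stopping occurs with vanishing probability.

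(c) Let $\tilde P$ be the Girsanov measure under which $\hat W\doteq\tilde W-w/s$ is a Brownian motion on $[0,L]$. By (b), the $\tilde P$-probability of the event in (c) tends to $1$ uniformly on $D_{L,M}$. Also $\tilde P(\int_0^L\dot w\cdot d\hat W\le2\sqrt M)\ge3/4$. Since
\[
\frac{dP}{d\tilde P}=\exp\Big\{-\frac1s\int_0^L\dot w\cdot d\hat W-\frac1{2s^2}\int_0^L|\dot w|^2\Big\},
\]
the probability in (c) is at least $\frac12\exp\{-2\sqrt M/s-\frac1{2s^2}\int_0^L|\dot w|^2\}$ for small $\eps$.
\end{proof}

Let $\Sigma_x$ be the set of $(\gamma,w)\in\YY\times\WW$ with $\dot w\in L^2_{\rm loc}$ that solve the second equation in \eqref{eq:frozen}. Put
\[
\ell(w)\doteq\frac12\int_0^1|\dot w|^2,\qquad B(x,\gamma,w)\doteq\int_0^1[b(x,\gamma)+\alpha(x,\gamma)\dot w]\,dr.
\]
Let $\mathcal S(x)$ be the set of shift invariant $Q\in\clp(\YY\times\WW)$ with $Q(\Sigma_x)=1$ and $\int\ell\,dQ<\infty$.

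\begin{lemma}\label{lem:stat}
Let $Q\in\mathcal S(x)$ and $\phi\in\clc^1(\RR^d)$. Suppose that $H(x,\cdot,\nabla\phi)\le K'-q$, where $K'\ge0$ is a constant and $q\ge0$ is continuous. Then $\int q(\gamma(0))\,dQ\le K'+\int\ell\,dQ$.
\end{lemma}

\begin{proof}
Let $\chi_n(z)=n\arctan(z/n)$. On $\Sigma_x$ we have $\frac d{dr}\chi_n(\phi(\gamma))\le K'+\frac12|\dot w|^2-\chi_n'(\phi(\gamma))q(\gamma)$. Integrate over $[0,1]$ and then against $Q$. The left side vanishes by stationarity, since $\chi_n$ is bounded. Now use $\chi_n'\uparrow1$.
\end{proof}

Taking $\phi=V$, we obtain for $Q\in\mathcal S(x)$
\begin{equation}\label{eq:B}
\int\big(h(\gamma(0))+|B(x,\gamma,w)|^2\big)\,dQ\le C\Big(1+|x|^2+\int\ell\,dQ\Big).
\end{equation}

\section{A Process Level LDP.}\label{sec:proc}

Define $\Pi^\eps\in\clm(\YY)$ by $\Pi^\eps(dt\,d\gamma)\doteq\delta_{Y^\eps(t+\eps\,\cdot)}(d\gamma)\,dt$. Following the terminology of \cite{DS}, call $(\xi,Q)\in\clx\times\clm(\YY\times\WW)$ \emph{viable} if
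\[
J(Q)\doteq\int\ell\,dQ<\infty,\qquad Q_t\in\mathcal S(\xi(t))\text{ for a.e. }t,\qquad\xi(t)=x_0+\int_0^t\!\!\int B(\xi(t'),\cdot)\,dQ_{t'}\,dt'.
\]
Let $\cli(\xi,\Pi)$ be the infimum of $J(Q)$ over viable $(\xi,Q)$ for which the marginal of $Q$ on $[0,T]\times\YY$ is $\Pi$.

\begin{theorem}\label{thm:4}
The collection $\{(X^\eps,\Pi^\eps)\}$ satisfies a LDP on $\clx\times\clm(\YY)$ with rate function $\cli$.
\end{theorem}

We prove the upper bound, then the lower bound, and finally the compactness of level sets.

\subsection{LDP Upper Bound}\label{sec:upper}
Given compactness of level sets, it suffices to prove the Laplace upper bound for bounded Lipschitz $F$ on $\clx\times\clm(\YY)$; see \cite[Corollary 1.10]{BD}. Changing $Y^\eps$ after time $T+1$ moves $\Pi^\eps$ by at most $2T2^{-1/\eps}$ in $\dbl$, so \eqref{eq:BD} applies up to an error $o(1)$. Fix $\delta>0$ and a sequence $\eps\to0$. Choose $2\delta$-optimal controls $u^\eps$ with $\int|u^\eps|^2\le M$. Using the windows of the controlled process, define
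\[
\Gamma^\eps(dt\,dx\,dA\,d\gamma\,dw)\doteq\delta_{(\bar X(t),\tilde A_t,\tilde Y_t,w_t)}(dx\,dA\,d\gamma\,dw)\,dt,
\]
and let $Q^\eps$ be its marginal in $(t,\gamma,w)$. By Fubini's theorem, $J(Q^\eps)\le\frac12\int|u^\eps|^2$.

By Lemma \ref{lem:mom}, the drift of $\bar X$ is bounded in $L^2(dt\times P)$. The martingale part tends to zero, so $\bar X$ is tight in $\clc([0,T+1]:\RR^m)$. The same bounds give
\begin{equation}\label{eq:ui}
\sup_\eps E\int|A(1)|^2d\Gamma^\eps<\infty.
\end{equation}
The measure $T^{-1}E\Gamma^\eps$ is the law of $(t,\bar X(t),\tilde A_t,\tilde Y_t,w_t)$ for an independent uniform time $t$. Under this law $(x,\gamma(0))$ is tight by Lemma \ref{lem:mom}, and $\int_0^L|\dot w|^2$ has mean at most $LM/T$. We apply Lemma \ref{lem:FW}(a),(b) for each $L$. With probability close to one, the restriction of $(x,A,\gamma,w)$ to $[0,L]$ is within $o(1)$ of the compact graph of $\Phi$ over $D_{L,M'}$, for large $M'$. Hence $\{E\Gamma^\eps\}$ is tight, and its limit points are concentrated on $\{(A,\gamma)=\Phi(x,\gamma(0),w)\}$. It follows that the random measures $\Gamma^\eps$ are tight and that their limits are a.s.\ concentrated on the same set.

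Pass to a subsequence and a Skorohod representation such that $(\bar X,\Gamma^\eps)\to(\xi,\Gamma)$ a.s. Let $Q$ be the $(t,\gamma,w)$ marginal of $\Gamma$. We check that $(\xi,Q)$ is a.s.\ viable.

First, $x=\xi(t)$ holds $\Gamma$-a.e., so $Q_t(\Sigma_{\xi(t)})=1$ for a.e.\ $t$. Since $\ell$ is lower semicontinuous, $J(Q)\le\liminf J(Q^\eps)\le M/2$. Next, $\theta_r(\tilde Y_t,w_t)=(\tilde Y_{t+\eps r},w_{t+\eps r})$. Therefore, for $\psi\in\clc^1([0,T])$ and bounded continuous $G$,
\[
\int\psi(t)\,(G\circ\theta_r-G)\,dQ^\eps=O(\eps).
\]
Using countably many $\psi$, $G$ and $r$, we see that $Q_t$ is shift invariant for a.e.\ $t$. Finally,
\[
\int_{\{t'\le t\}}A(1)\,d\Gamma^\eps=\frac1\eps\int_t^{t+\eps}\bar X-\frac1\eps\int_0^\eps\bar X\ \longrightarrow\ \xi(t)-x_0.
\]
By \eqref{eq:ui}, the left side converges in probability to $\int_{\{t'\le t\}}A(1)\,d\Gamma$. Since $A(1)=B(\xi(t'),\gamma,w)$ holds $\Gamma$-a.e., the pair is viable.

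Let $\Pi$ be the $(t,\gamma)$ marginal of $Q$. By Fatou's lemma, along the subsequence,
\[
\liminf_{\eps\to0}-\eps s^2\log Ee^{-F(X^\eps,\Pi^\eps)/(\eps s^2)}\ge E[F(\xi,\Pi)+J(Q)]-2\delta\ge\inf(F+\cli)-2\delta.
\]
The sequence and $\delta$ were arbitrary, so the upper bound follows.\hfill\qed

\subsection{Construction of Periodic Controlled Orbits}
We first show that controllability is automatically uniform on compact sets.

\begin{lemma}\label{lem:baire}
For each $x$ and $R$ there is $\tau<\infty$ such that any two points of $\{|y|\le R\}$ are joined by a trajectory of the system frozen at $x$ whose duration and energy $\int|\dot w|^2$ are at most $\tau$.
\end{lemma}

\begin{proof}
Let $F_n$ be the set of points that can be steered to $0$ with duration and energy at most $n$. Let $F_n'$ be the set of points that can be so reached from $0$. These sets are closed by Lemma \ref{lem:FW}(a), and each family covers $\RR^d$. By Baire's theorem there are $n$ and nonempty open sets $O\subset F_n$ and $O'\subset F_n'$.

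Given $y$, choose a control steering $y$ into $O$. By continuous dependence, the same control steers a neighborhood of $y$ into $O$. Likewise choose a control steering a point of $O'$ to $y$. Solving the equation backward shows that this control reaches every point near $y$ from some point of $O'$. Thus $y$ has a neighborhood contained in some $F_{n'}\cap F'_{n'}$. Cover the ball by finitely many such neighborhoods and join points through $0$.
\end{proof}

Fix $\delta\in(0,1/2)$, $L_0<\infty$, and a map $\ff:\YY\to\RR^p$ with $|\ff|\le1$ and $|\ff(\gamma)-\ff(\gamma')|\le\sup_{[0,L_0]}|\gamma-\gamma'|$. For $N\ge L_0$ put
\[
\ff_N(\gamma)\doteq\frac1N\int_0^{N-L_0}\ff(\theta_r\gamma)\,dr,\qquad\ell_N(w)\doteq\frac1{2N}\int_0^N|\dot w|^2.
\]
Call $(x,\beta,\lambda,\varphi)\in\RR^m\times\RR^m\times[0,\infty)\times\RR^p$ \emph{$(R,N)$-realizable} if for every $|y|\le R$ there is $w$ such that $(A,\gamma)=\Phi(x,y,w)$ satisfies
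\begin{equation}\label{eq:real}
|\gamma(N)|\le R-1,\qquad|A(N)/N-\beta|\le\delta,\qquad\ell_N(w)\le\lambda+\delta,\qquad|\ff_N(\gamma)-\varphi|\le\delta.
\end{equation}
The set of $(R,N)$-realizable points is closed, by Lemma \ref{lem:FW}(a).

\begin{lemma}\label{lem:loop}
Let $Q\in\mathcal S(x)$ and $\mathbf m\doteq\int(B(x,\cdot),\ell,\ff)\,dQ$. There is $R_0$ such that, for each $R\ge R_0$, the point $(x,\mathbf m)$ is $(R,N)$-realizable for all sufficiently large $N$.
\end{lemma}

\begin{proof}
For an integer $L\ge L_0$ and $(\gamma,w)\in\Sigma_x$, let $\mathbf m_L\doteq(A(L)/L,\ell_L(w),\ff_L(\gamma))$. Under $Q$, the first two components are averages of identically distributed integrable variables, by \eqref{eq:B}. The third is bounded. So $\{\mathbf m_L\}$ is uniformly integrable, and $|E_Q\mathbf m_L-\mathbf m|\le L_0/L$.

The event $\Omega_L\doteq\{|\gamma(0)|\le n,\ |\gamma(L)|\le n\}$ has probability at least $1-2Q(|\gamma(0)|>n)$. We can therefore fix $n$ so that $|E_Q[\mathbf m_L\mid\Omega_L]-E_Q\mathbf m_L|\le\delta/4$ for all $L$. By the law of large numbers, there are finitely many trajectories in $\Omega_L\cap\Sigma_x$ over which the average of $\mathbf m_L$ is within $\delta/2+L_0/L$ of $\mathbf m$.

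Restrict these trajectories to $[0,L]$ and join them cyclically, using Lemma \ref{lem:baire} for the ball of radius $n$. By \eqref{eq:lyap}, each connecting piece has duration, energy and increment of $A$ bounded independently of $L$. We obtain a periodic controlled orbit $(\gamma,w)$. The averages over a period of $\dot A$, $\frac12|\dot w|^2$ and $\ff(\theta_r\gamma)$ are within $\delta/2+O(1/L)$ of $\mathbf m$. Fix $L$ so that this error is at most $3\delta/4$, and put $R_0\doteq1+\sup|\gamma|$.

Let $R\ge R_0$ and $|y|\le R$. Steer $y$ to $\gamma(0)$ by Lemma \ref{lem:baire}, and then follow the orbit until time $N$. The final point has norm at most $R-1$. As $N\to\infty$, the averages over $[0,N]$ converge to the averages over a period, uniformly in $y$. This gives \eqref{eq:real}.
\end{proof}

\subsection{LDP Lower Bound}
Fix a viable pair $(\xi,Q)$, and let $\Pi$ be the marginal of $Q$ on $[0,T]\times\YY$. Every neighborhood of $(\xi,\Pi)$ contains a set
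\[
O_\eta\doteq\Big\{(\xi',\Pi'):\|\xi'-\xi\|_\infty<\eta,\ \sup_{t\le T}\Big|\int_{[0,t]\times\YY}\ff\,d(\Pi'-\Pi)\Big|<\eta\Big\}
\]
for some $\eta>0$ and some $\ff$ as above. It thus suffices to show that, for each such $\ff$ and all small $\delta$,
\begin{equation}\label{eq:goal}
\liminf_{\eps\to0}\eps s^2\log P\big((X^\eps,\Pi^\eps)\in O_{C\delta}\big)\ge-J(Q)-C\delta.
\end{equation}
In this subsection, $C$ may depend on $(\xi,Q)$ but not on $\delta$, $R$, $N$ or $\eps$. Put $\rho\doteq\|\xi\|_\infty+1$ and
\[
(\beta,\lambda,\varphi)(t)\doteq\int(B(\xi(t),\cdot),\ell,\ff)\,dQ_t.
\]
For $t>T$, set these functions to zero and let $\xi(t)=\xi(T)$. Then $\dot\xi=\beta$, and $|\beta|^2\le C(1+\lambda)$ a.e.\ by \eqref{eq:B}.

\medskip\noindent\emph{Step 1: the block length.}
For integers $R$ and $N$, let $G$ be the Borel set of $t\le T$ such that $\lambda(t)\le N$ and $(\xi,\beta,\lambda,\varphi)(t)$ is $(R,N)$-realizable. By Lemma \ref{lem:loop} and dominated convergence,
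\[
\lim_{R\to\infty}\limsup_{N\to\infty}\int_{[0,T]\setminus G}(1+\lambda)\,dt=0.
\]
Let $V_*\ge0$ be an upper bound for $V$ on $\{h\le K(1+\rho^2)+1\}$. Choose $R$ large and then $N$ large, so that
\[
\int_{[0,T]\setminus G}(1+\lambda)\,dt\le\delta,\quad|y_0|\le R,\quad\{V\le V_*\}\subset\{|y|\le R-1\},\quad N\ge\max_{|y|\le R}V,\quad L_0\le\delta N.
\]
For $|x|\le\rho$ and $|y|\le R$, \eqref{eq:lyap} shows that $(A,\gamma)=\Phi(x,y,w)$ satisfies
\begin{equation}\label{eq:hN}
\frac1N\int_0^Nh(\gamma)\,dr\le C+\ell_N(w).
\end{equation}
If $w=0$, then $V(\gamma)$ decreases at rate at least $1$ while it exceeds $V_*$. Hence
\begin{equation}\label{eq:zero}
|\gamma(N)|\le R-1\quad\text{and}\quad|A(N)|\le CN\qquad\text{when }w=0.
\end{equation}

\noindent\emph{Step 2: the grid.}
Let $t_j\doteq j\eps N$ and $n\doteq\lceil T/(\eps N)\rceil$. For an integrable function $\Psi$ on $[0,T+1]$, pick $t_j^*\in[t_j,t_{j+1})$ at which $t^*\mapsto\int_{t_j}^{t_{j+1}}|\Psi(t)-\Psi(t^*)|\,dt$ is at most its average over that interval. Any given null set can be avoided. By continuity of translations in $L^1$,
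\[
\sum_{j<n}\int_{t_j}^{t_{j+1}}|\Psi(t)-\Psi(t_j^*)|\,dt\to0\qquad\text{as }\eps\to0.
\]
We apply this to $\Psi=(\beta,\ \beta1_{\{|\beta|\le M_1\}},\ \lambda,\ \varphi,\ (1+\lambda)1_{G^c})$. The constant $M_1$ does not depend on $\eps$, and matters only in case 4(b) below. Write $\beta_j,\lambda_j,\varphi_j$ for the values at $t_j^*$; we may assume that $|\beta_j|^2\le C(1+\lambda_j)$. Call $j$ \emph{good} if $t_j^*\in G$ and \emph{bad} otherwise, and set $\eta_j\doteq(\delta+1_{\{j\text{ bad}\}})(1+\lambda_j)$. Then
\begin{equation}\label{eq:sums}
\eps N\sum_{j<n}\lambda_j\to J(Q),\qquad\limsup_{\eps\to0}\eps N\sum_{j<n}\eta_j\le C\delta.
\end{equation}
Moreover, the partial sums of $\eps N\beta_j$ and $\eps N\varphi_j$ converge uniformly to $\xi-x_0$ and $\int_0^\cdot\varphi$, respectively.

\medskip\noindent\emph{Step 3: one block.}
Let $(\tilde A^j,\tilde Y^j)$ be the window of the uncontrolled process $(X^\eps,Y^\eps)$ at $t_j$. Write $x_j\doteq X^\eps(t_j)$, $y_j\doteq Y^\eps(t_j)$ and $e_j\doteq|x_j-\xi(t_j^*)|$, so that $x_{j+1}-x_j=\eps\tilde A^j(N)$. Let $E_j\in\clf_{t_{j+1}}$ be the event that
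\[
|y_{j+1}|\le R,\qquad|\ff_N(\tilde Y^j)-\varphi_j|\le3\eta_j,\qquad\sup_{[0,N]}|\tilde A^j|\le M_2,
\]
and that a tracking condition, specified below, holds. Here $M_2$ will not depend on $\eps$ or $j$. We claim that for small $\eps$ and all $j<n$, on $E_0\cap\dots\cap E_{j-1}$,
\begin{equation}\label{eq:claim}
e_j\le C\delta,\qquad P(E_j\mid\clf_{t_j})\ge\exp\{-Ns^{-2}(\lambda_j+C\eta_j)\}.
\end{equation}
For the second bound we exhibit, for each value of $(x_j,y_j)$, a control $w'$ with three properties. The point $(x_j,y_j,w')$ lies in a set $D_{N,M}$ that does not depend on $\eps$ or $j$. We have $\ell_N(w')\le\lambda_j+C\eta_j$. Finally, $E_j$ occurs whenever the window is within $\delta$ of $\Phi(x_j,y_j,w')$ on $[0,N]$. The Markov property and Lemma \ref{lem:FW}(c) then give the bound. We take $M_2$ to be $1$ plus the maximum of $|\Phi|$ over $D_{N,M}$. The definition of $E_j$ does not involve $w'$, so no measurable selection is needed.

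If $j$ is good, let $w$ be a control satisfying \eqref{eq:real} for $(\xi(t_j^*),\beta_j,\lambda_j,\varphi_j)$ and $y=y_j$. If $j$ is bad, let $w=0$. For bad $j$ the condition on $\ff_N$ holds automatically, since $\eta_j\ge1$.

\smallskip\noindent\emph{Case 4(a).}
Suppose $e_j\le1$. For bad $j$, take $w'=0$. For good $j$, let $\gamma$ be the trajectory of $w$ in the system frozen at $\xi(t_j^*)$. Let $\dot w'(r)$ be the vector closest to $\dot w(r)$ that produces the velocity $\dot\gamma(r)$ in the system frozen at $x_j$. This is a Borel function of $\gamma(r)$ and $\dot w(r)$, and the trajectory $\gamma$ is unchanged. By 4(a), the quantities $\dot A$ and $|\dot w|^2$ change by at most $Ce_j(h(\gamma)+|\dot w|^2)$. Using \eqref{eq:real}, \eqref{eq:hN} and \eqref{eq:zero}, we find for both good and bad $j$ that $(A',\gamma)=\Phi(x_j,y_j,w')$ satisfies
\[
|A'(N)/N-\beta_j|\le C_0\big(\eta_j+e_j(1+\lambda_j)\big),\qquad\ell_N(w')\le\lambda_j+C_0\big(\eta_j+e_j(1+\lambda_j)\big),
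\]
where $C_0$ is a constant of the same kind as $C$. The energy of $w'$ is bounded uniformly in $\eps$ and $j$, because $\lambda_j\le N$ for good $j$. Take as the tracking condition
\[
|\tilde A^j(N)/N-\beta_j|\le(C_0+1)\big(\eta_j+e_j(1+\lambda_j)\big).
\]
Summing these conditions and using Step 2, we have on $E_0\cap\dots\cap E_{j-1}$, for small $\eps$,
\[
e_j\le C\delta+C\eps N\sum_{i<j}(1+\lambda_i)e_i.
\]
The discrete Gr\"onwall inequality and \eqref{eq:sums} give $e_j\le C\delta$, which is at most $1$ for small $\delta$. Then $e_j(1+\lambda_j)\le C\eta_j$, and $w'$ has the three required properties.

\smallskip\noindent\emph{Case 4(b).}
By Lemma \ref{lem:FW}(a) there is $\vartheta\in(0,\delta)$ such that $\Phi(x,y,w)$ and $\Phi(x',y,w)$ differ by at most $\delta$ on $[0,N]$ whenever $|x|,|x'|\le\rho$, $|x-x'|\le\vartheta$, $|y|\le R$ and $\ell_N(w)\le N+1$. Choose $M_1$ so that $|\beta_j|\le M_1$ whenever $\lambda_j\le N$, and so that $\int|\beta|1_{\{|\beta|>M_1\}}dt\le\vartheta/2$. Put
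\[
\bar\xi_j\doteq x_0+\eps N\sum_{i<j}\beta_i1_{\{|\beta_i|\le M_1\}},
\]
and take $|x_{j+1}-\bar\xi_{j+1}|\le\eps\delta$ as the tracking condition. On $E_0\cap\dots\cap E_{j-1}$ we then have $e_j\le\vartheta/2+o(1)\le\vartheta$. Let $(A,\gamma)=\Phi(x_j,y_j,w)$ and define
\[
z\doteq\frac{\bar\xi_{j+1}-x_j}{\eps N}-\frac{A(N)}N,\qquad\dot w'\doteq\dot w+\kappa(x_j,\gamma)z.
\]
Since $\sigma\kappa=0$ and $\alpha\kappa=\Id$, we have $\Phi(x_j,y_j,w')=(A',\gamma)$ with $x_j+\eps A'(N)=\bar\xi_{j+1}$. For good $j$,
\[
|z|\le3\delta,\qquad|\gamma(N)|\le R-1+\delta,\qquad|\ff_N(\gamma)-\varphi_j|\le2\delta.
\]
For bad $j$, \eqref{eq:zero} gives $|\gamma(N)|\le R-1$ and $|z|\le C+(|\beta_j|\wedge M_1)$. In both cases $\ell_N(w')\le\lambda_j+C\eta_j$, and the energy of $w'$ is bounded uniformly in $\eps$ and $j$. So $w'$ again has the required properties. This proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 4: conclusion.}
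Let $E\doteq\bigcap_{j<n}E_j$. By \eqref{eq:claim} and \eqref{eq:sums},
\[
\liminf_{\eps\to0}\eps s^2\log P(E)\ge-J(Q)-C\delta.
\]
On $E$, the process $X^\eps$ moves by at most $\eps M_2$ within each block, so $\|X^\eps-\xi\|_\infty\le C\delta+o(1)$. Also,
\[
\Big|\int_{t_j}^{t_{j+1}}\ff(Y^\eps(t+\eps\,\cdot))\,dt-\eps N\varphi_j\Big|\le\eps L_0+3\eps N\eta_j\le4\eps N\eta_j.
\]
Summing over $j$ and using Step 2 shows that $(X^\eps,\Pi^\eps)\in O_{C\delta}$ on $E$ for small $\eps$. This proves \eqref{eq:goal}.\hfill\qed

\subsection{Compactness of Level Sets of $\cli$}
Let $(\xi_n,Q^n)$ be viable with $J(Q^n)\le M$. By \eqref{eq:B} and Gr\"onwall's lemma, $\xi_n$ is bounded in $H^1$, and hence relatively compact in $\clx$. Let $\Gamma^n$ be the image of $Q^n$ under
\[
(t,\gamma,w)\mapsto\big(t,\xi_n(t),\Phi(\xi_n(t),\gamma(0),w),w\big).
\]
By \eqref{eq:B} and stationarity, the $\Gamma^n$-integrals of $h(\gamma(0))$, $|A(1)|^2$ and $\int_0^L|\dot w|^2$ are bounded in $n$, for each $L$. As in Section \ref{sec:upper}, Lemma \ref{lem:FW}(a) shows that $\{\Gamma^n\}$ is tight and that its limit points are carried by the graph of $\Phi$. Shift invariance and the identity $\xi_n(t)=x_0+\int_{\{t'\le t\}}A(1)\,d\Gamma^n$ pass to the limit, and $J$ is lower semicontinuous. Thus, for each $M$, the viable pairs with $J\le M$ form a compact set. The infimum defining $\cli$ is therefore attained when finite, and $\{\cli\le M\}$ is a continuous image of this compact set. This completes the proof of Theorem \ref{thm:4}.\hfill\qed

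\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}.}\label{sec:level2}

We use the stationary case of the superposition principle \cite[Theorem 3.4]{AC}. \emph{Let $\mathsf m\in\clp(\RR^n)$, and let $v\in L^1(\mathsf m:\RR^n)$ be a Borel field with $\int v\cdot\nabla f\,d\mathsf m=0$ for all $f\in\clc_c^\infty$. Then there is a probability measure on absolutely continuous solutions of $\dot\zeta=v(\zeta)$ on $[0,1]$ whose time marginals all equal $\mathsf m$.}

For $Q\in\clm(\YY\times\WW)$, let $\nu^Q$ be its image under $(t,\gamma,w)\mapsto(t,\gamma(0))$.

\begin{lemma}\label{lem:id}
For every $(\xi,\nu)$, we have $I_2(\xi,\nu)=\inf\{J(Q):(\xi,Q)\text{ viable},\ \nu^Q=\nu\}$.
\end{lemma}

\begin{proof}
Let $(\xi,Q)$ be viable with $\nu^Q=\nu$. Under $T^{-1}Q(dt\,d\gamma\,dw)\,dr$, with $r\in[0,1]$, let $u(t,y)$ be the conditional mean of $\dot w(r)$ given $(t,\gamma(r))=(t,y)$. By stationarity, $\int[f(\gamma(1))-f(\gamma(0))]\,dQ_t=0$ for $f\in\clc_c^1$, which is \eqref{eq:stat}. The equation for $\xi$ becomes \eqref{eq:slow}. Jensen's inequality gives $\frac12\int|u|^2d\nu\le J(Q)$.

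Conversely, let $u\in\clu(\xi,\nu)$ be Borel, and put $v(t,y)\doteq c(\xi(t),y)+\sigma(\xi(t),y)u(t,y)$. This field need not be $\nu$-integrable, so we first change coordinates. The Lyapunov inequality gives $v\cdot\nabla V\le C+\frac12|u|^2$. Testing \eqref{eq:stat} with compactly supported functions of $V$ gives
\[
\int\big(1\wedge(n-V)^+\big)\,v\cdot\nabla V\,d\nu=0,\qquad n\ge1.
\]
By monotone convergence, $v\cdot\nabla V\in L^1(\nu)$. Since $V$ is coercive, there is a positive $g\in\clc^1(\RR)$ decaying so fast that
\[
g(V(y))\big(|c(\xi(t),y)|+|\sigma(\xi(t),y)|\big)+|g'(V(y))|\,|y|
\]
is bounded in $(t,y)$. The map $\Theta(t,y)\doteq(t,g(V(y))y,V(y))$ is proper, and has the $\clc^1$ left inverse $(t,z,z')\mapsto(t,z/g(z'))$. Define $\hat v$ on the closed image of $\Theta$ by $\hat v\circ\Theta=(D_y\Theta)v$, and let $\hat v=0$ elsewhere. Then $\hat v$ is integrable with respect to the image $\mathsf m$ of $\nu/T$. By \eqref{eq:stat}, $\int\hat v\cdot\nabla f\,d\mathsf m=0$ for all $f\in\clc_c^\infty(\RR^{d+2})$.

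Apply the superposition principle. The resulting curves a.s.\ lie in the image of $\Theta$ at rational times, and hence at all times. Pulling them back gives a law on pairs $(t,\gamma)$ such that $\dot\gamma=v(t,\gamma)$ on $[0,1]$ and $(t,\gamma(r))$ has law $\nu/T$ for each $r$. The two endpoint laws agree, so we can concatenate copies of this law in a Markovian way to obtain paths on $[0,\infty)$. A shift by an independent uniform time in $[0,1]$ makes the law stationary. Set $w(r)\doteq\int_0^ru(t,\gamma(r'))\,dr'$, and let $Q$ be $T$ times the law of $(t,\gamma,w)$. Then $(\xi,Q)$ is viable, $\nu^Q=\nu$, and $J(Q)=\frac12\int|u|^2d\nu$.
\end{proof}

The LDP in Theorem \ref{thm:2} follows from Theorem \ref{thm:4}, Lemma \ref{lem:id} and the contraction principle. Formula \eqref{eq:grad} is proved after Theorem \ref{thm:1}.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $T=1$, $b=0$, $\alpha=0$ and $Y^\eps(t)=Z^\eps(t/\eps)$. Assumption \ref{ass:2} holds, with $u'=u$ in 4(a). We apply the contraction principle to the map that integrates out $t$.

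(a) If $u\in\clu(x_0,\nu)$ and $\mu=\int_0^1\nu_t\,dt$, then the conditional mean of $u$ given $y$ belongs to $\clu(\mu)$ and has no greater cost. Conversely, any $u\in\clu(\mu)$ belongs to $\clu(x_0,\mu(dy)\,dt)$. This gives the first formula. The constraint on $u$ reads $\int u\cdot\sigma^T\nabla f\,d\mu=-\int c\cdot\nabla f\,d\mu$. By the Riesz representation theorem, the least value of $\frac12\int|u|^2d\mu$ under this constraint is the stated supremum.

(b) Let $Q$ be viable and let $\pi$ be its $\gamma$-marginal. Then $\pi$ is shift invariant, and $\int S\,d\pi\le J(Q)$ because $S(\gamma)\le\ell(w)$ on $\Sigma_{x_0}$. Conversely, let $\pi$ be shift invariant with $\int S\,d\pi<\infty$. Put $\dot w=\sigma^+(\gamma)(\dot\gamma-c(\gamma))$, where $\sigma^+$ is the pseudoinverse. Let $Q_t$ be the law of $(\gamma,w)$ under $\pi$, for every $t$. This $Q$ is viable and has cost $\int S\,d\pi$.

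(c) If $\sigma^T\nabla\phi\in L^2(\mu)$, then $\sigma^T\nabla\phi\in\clu(\mu)$. Conversely, given $u\in\clu(\mu)$, the proof of Lemma \ref{lem:id} yields $Q\in\mathcal S(x_0)$ under which $\gamma(0)$ has law $\mu$ and $\int\ell\,dQ=\frac12\int|u|^2d\mu$. Since $H(y,\nabla\phi)=-\frac12|\sigma^T\nabla\phi|^2$, Lemma \ref{lem:stat} gives $\int|\sigma^T\nabla\phi|^2d\mu\le\int|u|^2d\mu$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:grad}]
Let $\mathsf P_t$ be the orthogonal projection onto the range of $\alpha^T(\xi(t))$. Then $\alpha\mathsf P_t=\alpha$ and $\sigma\mathsf P_t=0$. If $u\in\clu(\xi,\nu)$, then $(\Id-\mathsf P_t)u$ satisfies \eqref{eq:stat}. Theorem \ref{thm:1}(c), applied to the system frozen at $\xi(t)$, gives
\[
\int|(\Id-\mathsf P_t)u|^2d\nu_t\ge\int|\sigma^T\nabla_yU|^2d\nu_t\qquad\text{for a.e. }t.
\]
Also, $v(t)\doteq\int\mathsf P_tu\,d\nu_t$ satisfies \eqref{eq:slow}, and $|v(t)|^2\le\int|\mathsf P_tu|^2d\nu_t$. This proves one inequality in \eqref{eq:grad}. For the other, take $u=\mathsf P_tv+\sigma^T\nabla_yU$.
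\end{proof}

\section{Proofs of Theorem \ref{thm:3} and Proposition \ref{prop:ex}.}\label{sec:nec}

\subsection{Necessity and Sufficiency of the Lyapunov Condition}
We use an intermediate statement.
\begin{enumerate}
\item[(ii$'$)] There are a locally Lipschitz $V_0\ge0$, a continuous coercive $h_0\ge0$ and a constant $K_0$ such that $H(x_0,y,\nabla V_0(y))\le K_0-h_0(y)$ for a.e.\ $y$.
\end{enumerate}
Clearly (iii) implies (ii), and (ii) implies (ii$'$). By Theorem \ref{thm:2} and contraction, (iii) implies (i). It remains to prove the two implications below.

\medskip\noindent\emph{(ii$'$) implies (iii).}
Parts 1, 2 and 4(a) of Assumption \ref{ass:2} and the bound on $b$ follow from the hypotheses. Take a smooth $\psi$ supported in the unit ball with $\int\psi^2=1$. Put $V_1\doteq\psi^2*V_0$ and $q\doteq(\psi^2*|\nabla V_0|^2)^{1/2}$. The Cauchy--Schwarz inequality gives $|\nabla V_1|+|\clh V_1|\le Cq$. We have $c(x_0,\cdot)\cdot\nabla V_0\le K_0-h_0-\frac{c_a}2|\nabla V_0|^2$ a.e., and $c$ is Lipschitz. Hence
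\[
c(x,y)\cdot\nabla V_1(y)\le K_0-(\psi^2*h_0)(y)-\frac{c_a}2q^2(y)+C(1+|x|)q(y).
\]
For $V\doteq\vartheta V_1$ and $s\le1$, the left side of the Lyapunov inequality is therefore at most
\[
\vartheta\Big[K_0-\psi^2*h_0-\Big(\frac{c_a}2-C\vartheta\Big)q^2+C(1+|x|)q\Big].
\]
For small $\vartheta>0$ this is at most $K(1+|x|^2)-h$, with $h\doteq1+\vartheta\psi^2*h_0$ and a suitable $K$.

To see that $V$ is coercive, note that it decreases at rate at least $1$ along $\dot y=c(x_0,y)$ outside some ball. Since $V\ge0$, the value $V(y)$ is at least the time taken by the flow to reach that ball from $y$. This time tends to infinity with $|y|$, because $c$ has linear growth.

\medskip\noindent\emph{(i) implies (ii$'$).}
Consider solutions of $\dot\gamma=c(x_0,\gamma)+\sigma(x_0,\gamma)u$ with $\gamma(0)=y_0$, on intervals $[0,L]$ with $L\ge1$. To each we attach its occupation measure $\mathsf m\doteq L^{-1}\int_0^L\delta_{\gamma(r)}dr$ and its mean cost $\lambda\doteq(2L)^{-1}\int_0^L|u|^2$. We claim that
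\begin{equation}\label{eq:tight}
\text{for each }M,\text{ the set of those }\mathsf m\text{ that arise with }\lambda\le M\text{ is tight.}
\end{equation}
Take a sequence $(\gamma_n,u_n,L_n)$ with mean cost at most $M$. If the $L_n$ are bounded, so are the paths, by Gr\"onwall's lemma. We may therefore assume that $L_n\to\infty$, and we put $\eps=T/L_n$. In \eqref{eq:cont} use on $[0,T]$ the feedback control
\[
\bar u(t)\doteq(\sigma^Ta^{-1})(\bar X,\bar Y)\big[\dot\gamma_n(t/\eps)-c(\bar X,\bar Y)-D(t)\big],\qquad D(t)\doteq\bar Y(t)-\gamma_n(t/\eps).
\]
Then $dD=-\eps^{-1}D\,dt+s\eps^{-1/2}\sigma\,dW$ and $D(0)=0$, so $E|D(t)|^2\le Cs^2$. Moreover,
\[
|\bar u(t)|\le C\big(|u_n(t/\eps)|+|\bar X(t)-x_0|+|D(t)|\big),\qquad E|\bar X(t)-x_0|^2\le C+CE\int_0^t|\bar u|^2.
\]
Gr\"onwall's lemma gives $\frac12E\int_0^T|\bar u|^2\le C_M$, uniformly in $n$. The occupation measure of $\bar Y$ is at expected distance at most $Cs$ from $\mathsf m_n$. Let $I$ be the rate function in (i). By Varadhan's lemma and \eqref{eq:BD}, every bounded Lipschitz $F$ satisfies
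\[
\inf(F+I)\le\liminf_nF(\mathsf m_n)+C_M.
\]
Let $\mathcal K$ be the compact set $\{I\le C_M+1\}$, and take $F=(C_M+1)(1-\dbl(\cdot,\mathcal K)/\eta)^+$ with $\eta>0$. The left side is at least $C_M+1$, so $\dbl(\mathsf m_n,\mathcal K)<\eta$ for large $n$. As $\eta$ is arbitrary, $\{\mathsf m_n\}$ is relatively compact. This proves \eqref{eq:tight}.

Choose $R_j\uparrow\infty$ such that $\mathsf m(|y|>R_j)\le2^{-j}$ whenever $\lambda\le j$. The function $h_0(y)\doteq\sum_{j\ge1}1\wedge(|y|-R_j)^+$ is continuous and coercive. For all the trajectories above,
\begin{equation}\label{eq:h0}
\int h_0\,d\mathsf m\le\#\{j:j<\lambda\}+\sum_j2^{-j}\le\lambda+1.
\end{equation}
We now use the available storage construction of Willems \cite{Wi}. Define
\[
V_0(y)\doteq\sup\int_0^L\Big(h_0(\gamma)-1-\frac12|u|^2\Big)dr,
\]
where the supremum is over $L\ge0$ and all controlled trajectories starting at $y$. Taking $L=0$ shows that $V_0\ge0$. Preceding a trajectory by the segment from $y_0$ to $y$, traversed in unit time, and using \eqref{eq:h0}, shows that $V_0$ is finite. Concatenation gives, along every controlled trajectory,
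\[
V_0(\gamma(0))\ge V_0(\gamma(r))+\int_0^r\Big(h_0(\gamma)-1-\frac12|u|^2\Big).
\]
Applied to segments traversed at unit speed, this shows that $V_0$ is locally Lipschitz. At a point $y$ of differentiability, use the constant control $u=\sigma^T(x_0,y)\nabla V_0(y)$, divide by $r$ and let $r\to0$. We obtain $H(x_0,y,\nabla V_0(y))\le1-h_0(y)$, which is (ii$'$).

\medskip\noindent\emph{The gradient case.}
Here $H(x_0,y,p)=\frac12|\sigma^T(p-\nabla\phi)|^2-\frac12|\sigma^T\nabla\phi|^2$. If $\phi$ is bounded below and $|\nabla\phi|$ is coercive, then (ii) holds with $V=\phi-\inf\phi$. Conversely, the same identity shows that (ii) forces $|\nabla\phi|$ to be coercive. It also forces every solution of $\dot y=c(x_0,y)$ to visit a fixed ball. Since $\phi$ is nonincreasing along solutions, it is bounded below by its minimum on that ball.\hfill\qed

\subsection{Two Counterexamples}

\begin{proof}[Proof of Proposition \ref{prop:ex}(a)]
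Let $g$ be smooth and nondecreasing, with $g=0$ on $[-1,1]$ and $g(z)=z$ for $|z|\ge2$. Consider
\[
dZ_1=-Z_1\,dr+s\,dW,\qquad dZ_2=(Z_1^2-g(Z_2))\,dr,\qquad Z(0)=0.
\]
The function $V=\frac14(y_1^2+(1+y_2^2)^{1/2})$ satisfies part 3 of Assumption \ref{ass:1}. H\"ormander's condition holds because $[\partial_1,[\partial_1,c]]=2\partial_2$. Note that $Z_2(r)=\int_0^rZ_1^2$ until $Z_2$ reaches $1$, and that $Z_2\ge1$ afterwards.

If $s=\eps$, then $E\int_0^{1/\eps}Z_1^2\le\eps/2$. Hence $\mu^\eps\to\delta_0$ in probability.

Now let $s=\eps^{1/5}$ and $L=1/(2\eps)$. The set $O=\{\mu:\mu(y_2<\frac12)>\frac12\}$ is an open neighborhood of $\delta_0$. If $\mu^\eps\in O$, then $\int_0^LZ_1^2<\frac12$, so $Z_1^2(r)\le1/L$ for some $r\in[L/2,L]$. By It\^o's formula, at this $r$ and for small $\eps$,
\[
2s\int_0^rZ_1\,dW=Z_1^2(r)+2\int_0^rZ_1^2-s^2r\le-\frac{s^2L}4.
\]
The quadratic variation of this martingale at time $r$ is at most $2s^2$. The exponential martingale inequality gives $P(\mu^\eps\in O)\le\exp\{-s^2L^2/64\}$. Thus
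\[
\eps s^2\log P(\mu^\eps\in O)\le-\frac{s^4}{256\,\eps}\to-\infty.
\]

Let $s(\eps)$ equal $\eps$ along one sequence tending to zero, and $\eps^{1/5}$ along another. A rate function would have to vanish at $\delta_0$ by the upper bound, and be infinite there by the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}(b)]
Let $m=1$, $d=k=2$, $x_0=0$, $y_0=(0,2)$ and $\chi(y)\doteq1\wedge(|y|-2)^+$. Take
\[
b=1\wedge|y|^2,\qquad\alpha=0,\qquad c=(1-\chi)\,(0,|x|+|y|^2)-\chi y,\qquad\sigma=\operatorname{diag}\big((1-|y|)^++\chi,\ \chi\big).
\]
Parts 1 and 3 of Assumption \ref{ass:2} hold with $V=|y|^2/4$. To check controllability, note that $\sigma$ is invertible on the connected set $\{|y|>2\}$. In the disc $\{|y|\le2\}$, the uncontrolled motion is vertical with speed $|x|+|y|^2$. It leaves the disc in both time directions, unless $x=0$ and it converges to the origin along the vertical axis. In that case a horizontal control in $\{|y|<1\}$ moves it off the axis. So every point can be joined, in both directions, to $\{|y|>2\}$.

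Since $b(0,0)=0$ and $c(0,0)=0$, we have $I_2(0,\delta_0(dy)\,dt)=0$. We show that $X^\eps(T)$ is nevertheless a.s.\ bounded away from zero. The process $X^\eps$ is nondecreasing, and we only need to consider the period during which $X^\eps\le1$.

In the annulus $\{1\le|y|\le2\}$ there is no noise, and $Y^\eps$ has speed at most $5/\eps$. So after any time at which $|Y^\eps|\ge2$, we have $|Y^\eps|\ge1$ for a period $\eps/5$, during which $X^\eps$ increases by $\eps/5$. On the other hand, while $X^\eps\ge x>0$ and $|Y^\eps|<2$, the quantity $\arctan(Y_2^\eps/\sqrt x)$ increases at rate at least $\sqrt x/\eps$. Such a period therefore lasts at most $\pi\eps/\sqrt x$. Since $|y_0|=2$, it follows that $X^\eps$ reaches the level $x=j\eps/5\le1$ by time
\[
\frac{j\eps}5+\sum_{i=1}^{j-1}\frac{\pi\eps}{\sqrt{i\eps/5}}\le x+10\pi\sqrt x.
\]
Hence there is $\eta=\eta(T)>0$ such that $X^\eps(T)\ge\eta$ a.s.\ for all small $\eps$. The open set $\{(\xi,\nu):\xi(T)<\eta\}$ then has probability zero, although it contains a zero of $I_2$.
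\end{proof}

\end{document}
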